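\documentclass[a4paper,10pt,fleqn]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\eqdef}{\doteq}
\newcommand{\Vol}{\operatorname{Vol}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Separation of periods: a short proof]{A short proof of the separation of periods of quartic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, periods, Diophantine approximation, gap theorems}

\begin{document}

\begin{abstract}
Lairez and Sert\"oz proved that the nonzero periods of a smooth quartic surface
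with algebraic coefficients admit a computable lower bound.
We give a short proof, in which a $3\times3$ matrix of rank one replaces the Hilbert scheme
and Siegel's lemma replaces arithmetic intersection theory.
The exponent of the discriminant in the bound drops from $9/2$ to~$3/2$.
\end{abstract}

\maketitle

\section{Introduction}

Numerical integration can show that two periods are different.
To show that they are equal, which is the problem raised by \citet{KZ},
it must be supplemented by a separation bound, telling how many digits are enough.
\citet{LS23} found such a bound for the periods of a quartic surface.
The purpose of this paper is to derive their theorem from textbook results.

Let $f\in\C[w,x,y,z]$ be a quartic form with algebraic coefficients
whose zero locus $X_f\subset\PP^3$ is smooth.
By a period of~$X_f$ we mean a number
\begin{equation}
  \frac{1}{2\pi i}\int_\tau\frac{\Vol}{f},
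\end{equation}
where $\tau$ is an integral $3$-cycle in $\PP^3\setminus X_f$ and
\begin{equation}
  \Vol\eqdef w\,\ud x\,\ud y\,\ud z-x\,\ud w\,\ud y\,\ud z+y\,\ud w\,\ud x\,\ud z-z\,\ud w\,\ud x\,\ud y.
\end{equation}
A homology basis gives periods $\alpha_1,\dotsc,\alpha_{21}$.
Their integer relations determine the Picard group of~$X_f$
and can be guessed numerically \citep{LS19}.
We prove (Theorem~\ref{thm:main}) that there is a computable $c>1$,
depending on $f$ and on the basis, such that for all integers $x_1,\dotsc,x_{21}$,
\begin{equation}\label{eq:main}
  \boxed{\ \sum_i x_i\alpha_i\neq0
  \quad\Longrightarrow\quad
  \Bigl|\sum_i x_i\alpha_i\Bigr|>2^{-c^{\max_i|x_i|^3}}.\ }
\end{equation}
With the exponent~$9$ in place of~$3$, this is the main result of \citet[Theorem~17]{LS23}.
As in their work, ``computable'' means that an algorithm outputs~$c$;
no bound on its running time is claimed.

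Their proof, the only earlier one that we know of, has two parts.
First, a very small period of~$X_f$ becomes zero on a nearby surface $X_{f+tm}$, where $m$ is a monomial.
Second, $t$ cannot be too small, because $f+tm$ lies on a Noether--Lefschetz hypersurface
of bounded degree and height (they credit Poonen with suggesting these heights).
Most of the work is in the second part.
It uses explicit equations for Hilbert schemes of curves,
the multiprojective arithmetic intersection theory of \citet{DKS},
and a study of multiplicities, needed because $f$ may lie on another branch of the same hypersurface.

We keep this two-part strategy.
The first part (\S\ref{sec:periods}) is their deformation argument,
with Rouch\'e's theorem in place of Smale's criterion, so that only two derivatives need to be estimated.
The second part (\S\ref{sec:NL}) is different.
We encode the new line bundle on $X_{f+tm}$ by a $3\times3$ matrix of forms
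whose $2\times2$ minors are divisible by $f+tm$.
This is a system of quadratic equations.
Nearby solutions give line bundles with the \emph{same} Chern class,
so $t$ is locally constant on the solution set, and other branches play no role.
One application of Siegel's lemma then bounds $|t|$ from below.
The two parts are combined in \S\ref{sec:bound}.
No result of \citet{LS23} is assumed.

\section{Periods along a pencil}\label{sec:periods}

\subsection{The period functions}\label{sec:setup}

Write $R_k$ for the space of forms of degree~$k$ in $\C[w,x,y,z]$.
We fix $f\in R_4$ as in the introduction.
The lattice $H_\Z\eqdef H^2(X_f,\Z)$ carries the intersection product
and contains the hyperplane class~$h$, with $h\cdot h=4$.
For $\gamma\in H_\Z$, the integers
\begin{equation}
  \Delta(\gamma)\eqdef(\gamma\cdot h)^2-4\,\gamma\cdot\gamma
  \quad\text{and}\quad
  \Delta_+(\gamma)\eqdef\max(1,\Delta(\gamma))
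\end{equation}
depend only on $\gamma$ modulo~$\Z h$.

For any smooth quartic $X_g$, let $\omega_g\in H^2(X_g,\C)$ be the residue of $\Vol/g$.
It spans $H^{2,0}(X_g)$, and
\begin{equation}\label{eq:tube}
  \gamma\cdot\omega_g=\frac{1}{2\pi i}\int_{T(\gamma)}\frac{\Vol}{g},
\end{equation}
where $T(\gamma)$ is the tube in $\PP^3\setminus X_g$ around a $2$-cycle dual to~$\gamma$.
We use three classical facts.
\begin{enumerate}[(a)]
  \item\label{f:tube} The map $T$ identifies $H_\Z/\Z h\simeq\Z^{21}$ with $H_3(\PP^3\setminus X_f,\Z)$
  \citep[\S3]{Gri}.
  \item\label{f:res} The residues of the forms $m\Vol/f^2$, for the $35$ monomials $m\in R_4$,
  span $(H^{2,0}\oplus H^{1,1})\cap h^\perp$ \citep[\S6.1]{Voi}.
  \item\label{f:lef} A class $\gamma\in H^2(X_g,\Z)$ is the first Chern class of an algebraic line bundle
  if and only if $\gamma\cdot\omega_g=0$.
  This is the Lefschetz $(1,1)$-theorem \citep[p.~163]{GH}.
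\end{enumerate}

Choose a rational $\rho\in(0,1]$ such that $X_{f+tm}$ is smooth
for all monomials $m\in R_4$ and all $|t|\le\rho$.
By Ehresmann's theorem, each of these families is differentiably trivial over the disc.
This identifies $H^2(X_{f+tm},\Z)$ with~$H_\Z$, preserving $h$ and the intersection product.
By~\eqref{eq:tube}, the function
\begin{equation}
  \phi_{\gamma,m}(t)\eqdef\gamma\cdot\omega_{f+tm}
\end{equation}
is holomorphic near the closed disc $|t|\le\rho$.
It is linear in~$\gamma$ and zero for $\gamma=h$.

\subsection{A nearby zero}

The following is a variant of \citet[Lemma~1 and Proposition~2]{LS23}.

\begin{proposition}\label{prop:zero}
  There are positive rational numbers $\kappa$ and $r_0\le\rho$ with the following property.
  If $0<r\le r_0$ and $\gamma\in H_\Z$ satisfies $0<|\gamma\cdot\omega_f|<\kappa r$,
  then for some monomial~$m$ the function $\phi_{\gamma,m}$ has a zero in the disc $|t|<r$.
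\end{proposition}

\begin{proof}
  Fix a basis $\gamma_1,\dotsc,\gamma_{21}$ of $H_\Z/\Z h$,
  and for a real class $\gamma\equiv\sum x_j\gamma_j$ put $\|\gamma\|\eqdef\sum|x_j|$.
  By~\eqref{eq:tube}, $\phi'_{\gamma,m}(0)$ is the product of $\gamma$ with the residue of $-m\Vol/f^2$.
  A real class orthogonal to all these residues is also orthogonal to their conjugates,
  hence to $h^\perp$ by~\ref{f:res}, so it is a multiple of~$h$.
  Thus
  \begin{equation}\label{eq:form}
    \sum_m|\phi'_{\gamma,m}(0)|^2
  \end{equation}
  is a positive definite quadratic form in $(x_j)\in\mathbb{R}^{21}$.
  Consequently, there are positive rational numbers $\kappa$ and~$B$ such that, for all real~$\gamma$,
  \begin{equation}\label{eq:constants}
    \max_m|\phi'_{\gamma,m}(0)|\ge2\kappa\|\gamma\|
    \quad\text{and}\quad
    \max_m\max_{|t|\le\rho}|\phi''_{\gamma,m}(t)|\le B\|\gamma\|.
  \end{equation}
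  Set $r_0\eqdef\min(\rho,\kappa/B)$.

  Let $\gamma$ and $r$ be as in the statement.
  Then $\gamma\notin\Z h$, so $\|\gamma\|\ge1$.
  Let $\phi=\phi_{\gamma,m}$, where $m$ attains the first maximum in~\eqref{eq:constants}.
  On the circle $|t|=r$,
  \begin{equation}
    |\phi(t)-t\phi'(0)|\le|\phi(0)|+B\|\gamma\|r^2<2\kappa\|\gamma\|r\le|t\phi'(0)|.
  \end{equation}
  By Rouch\'e's theorem, $\phi$ has a zero inside this circle.
\end{proof}

\subsection{Computation of the constants}\label{sec:effective}

We check that suitable $\rho$, $B$ and $\kappa$, and hence~$r_0$, can be computed from~$f$.
It is convenient to integrate in the open set $W\eqdef\{f\ne0\}\subset\C^4$,
where cycles can be made piecewise affine.
Taking preimages in the unit sphere gives a map $H_3(\PP^3\setminus X_f,\Z)\to H_4(W,\Z)$.
It is an isomorphism by the Gysin sequence,
as a smooth affine threefold has no homology above degree~$3$.
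If the $4$-cycle $\sigma$ corresponds to $T(\gamma)$,
then integration along the circle fibers shows that, for small~$t$,
\begin{equation}\label{eq:cone}
  \phi_{\gamma,m}(t)=\frac{1}{(2\pi i)^2}\int_\sigma\frac{\ud w\,\ud x\,\ud y\,\ud z}{f+tm}.
\end{equation}

Over the real algebraic numbers, there are algorithms to decide first-order sentences
and to triangulate a compact semialgebraic set compatibly with a semialgebraic subset
\citep[Chapters~5 and~11]{BPR}.
Triangulating the unit sphere compatibly with $\{f=0\}$,
we find semialgebraic cycles that form a basis of $H_4(W,\Z)$.
Subdivide them, move the vertices to nearby points of $\mathbb{Q}(i)^4$, and make each simplex affine.
When the approximation is fine enough, the linear homotopy from the old cycles to the new ones stays in~$W$,
and this condition is decidable.
We obtain piecewise affine cycles $\sigma_1,\dotsc,\sigma_{21}$,
and we take for $\gamma_1,\dotsc,\gamma_{21}$ the corresponding basis of $H_\Z/\Z h$.

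Starting from $\rho=1$, halve $\rho$ until, for all $m$ and all $|t|\le\rho$,
the surface $X_{f+tm}$ is smooth and $f+tm$ has no zero on any~$\sigma_j$.
This condition is also decidable.
Then \eqref{eq:cone} holds for $(\gamma_j,\sigma_j)$ on the whole disc, by analytic continuation.
The derivatives of $\phi_{\gamma_j,m}$ are now integrals, over explicit simplices,
of explicit rational functions without poles there.
Bounding the integrands gives~$B$.
Riemann sums give the numbers $\phi'_{\gamma_j,m}(0)$ to any prescribed accuracy,
and with them the least eigenvalue $\lambda$ of~\eqref{eq:form}.
Since $\lambda>0$, we eventually certify a rational $\kappa>0$ with $35\cdot21\cdot(2\kappa)^2<\lambda$.
This $\kappa$ satisfies~\eqref{eq:constants}.

\section{Noether--Lefschetz points of a pencil}\label{sec:NL}

We now show that if $\gamma\cdot\omega_f\ne0$, then $\phi_{\gamma,m}$ has no zero very close to the origin
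(Proposition~\ref{prop:zero-free}).

\subsection{Line bundles as matrices of rank one}

Let $X\subset\PP^3$ be any smooth complex quartic.
The first lemma is the classical construction of cones over a subvariety \citep[compare][]{Mum}.

\begin{lemma}\label{lem:cone}
  If $C$ is an effective divisor of degree~$d$ on~$X$,
  then $\cO_X(d)\otimes\cO_X(-C)$ is globally generated.
\end{lemma}

\begin{proof}
  Let $p\in X$.
  A general line through~$p$ meets $X$ in four distinct points, of which only $p$ may lie on~$C$.
  Let $\pi\colon X\to\PP^2$ be the projection from a point of this line outside~$X$.
  It is finite of degree~$4$, and the plane divisor $\pi_*C$ has degree~$d$.
  So the effective divisor $\pi^*\pi_*C-C$ is cut out by a section of $\cO_X(d)\otimes\cO_X(-C)$.
  Over a small ball around $\pi(p)$, the map $\pi$ is a trivial covering with four sheets,
  and $C$ avoids the three sheets that do not contain~$p$.
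  Hence $\pi^*\pi_*C=C$ near~$p$, and the section does not vanish at~$p$.
\end{proof}

If a matrix $M\in R_k^{3\times3}$ has rank exactly one at every point of~$X$,
then its column space defines a morphism $u_M\colon X\to\PP^2$.
We write $[M]\in H^2(X,\Z)$ for the first Chern class of $u_M^*\cO(1)$.

\begin{lemma}\label{lem:matrix}
  Let $\gamma$ be the first Chern class of an algebraic line bundle on~$X$.
  There are an integer $k$ with $3\le k\le15\,\Delta_+(\gamma)^{1/2}$
  and a matrix $M\in R_k^{3\times3}$, of rank one at every point of~$X$,
  such that $[M]\equiv-\gamma$ modulo~$\Z h$.
\end{lemma}

\begin{proof}
  Let $\Delta=\Delta_+(\gamma)$.
  After adding a multiple of $h$ to~$\gamma$, the degree $d\eqdef\gamma\cdot h$ satisfies
  $\sqrt\Delta\le d<\sqrt\Delta+4$.
  Then $k\eqdef3d$ lies in the required range, and $\gamma\cdot\gamma=\frac14(d^2-\Delta(\gamma))\ge0$.
  For a line bundle $G$ of class~$\gamma$, Riemann--Roch on the K3 surface $X$ gives
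  \begin{equation}
    \dim H^0(X,G)+\dim H^0(X,G^{-1})\ge2+\tfrac12\,\gamma\cdot\gamma>0.
  \end{equation}
  Since $G^{-1}$ has negative degree, it has no nonzero section.
  So $\gamma$ is the class of an effective divisor~$C$.

  By Lemma~\ref{lem:cone}, $L\eqdef\cO_X(d)\otimes\cO_X(-C)$ is globally generated.
  In particular, it comes from an effective divisor, of degree $4d-d=k$.
  By the same lemma, $L'\eqdef\cO_X(k)\otimes L^{-1}$ is globally generated too.
  As $X$ is a surface, three general sections $s_1,s_2,s_3$ of~$L$ have no common zero,
  and neither do three general sections $s'_1,s'_2,s'_3$ of~$L'$.
  The restriction $R_k\to H^0(X,\cO_X(k))$ is surjective,
  so each product $s_is'_j$ lifts to a form $M_{ij}\in R_k$.
  The matrix $M=(M_{ij})$ has rank one everywhere on~$X$, and $u_M=[s_1:s_2:s_3]$.
  Therefore $[M]=c_1(L)=dh-\gamma$.
\end{proof}

\subsection{A gap lemma}

Lower bounds for the nonzero coordinates of isolated solutions of a polynomial system
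go back to \citet{Can88}.
\citet{BY} treat the case needed here, where one coordinate is constant on a component of the solution set;
see \citet{JPT} for a real analogue.
So only the form of the constant distinguishes the next statement from known ones, but we give a direct proof.
It uses an algebraic relation among $n+1$ functions of $n$ variables,
as in the approach to elimination through Perron's theorem \citep{Jel,DKS},
and keeps its lowest-order term, as in \citet{Can90}.

Let $\|F\|_1$ be the sum of the absolute values of the coefficients of a polynomial~$F$.
This norm is submultiplicative.
We use Siegel's lemma in the following form \citep[Lemma~2.9.1]{BG}:
a system of at most $N/2$ homogeneous linear equations in $N$ unknowns,
with integer coefficients of absolute value at most $\beta\ge1$,
has a nonzero integer solution with entries of absolute value at most~$N\beta$.

\begin{lemma}\label{lem:gap}
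  Let $V\subset\C^n$ be the zero set of nonzero polynomials $F_1,\dotsc,F_s\in\Z[v_1,\dotsc,v_n]$,
  with $\deg F_j\le\delta$ and $\|F_j\|_1\le A$ for some positive integers $\delta$ and~$A$.
  Suppose that $v_1$ has a constant value $t_0\ne0$ on a Euclidean neighbourhood in~$V$ of some point $p\in V$.
  Then
  \[ |t_0|>\bigl((n+2)A\bigr)^{-(4\delta)^{n+1}}. \]
\end{lemma}

\begin{proof}
  We first blow up, to turn $V$ into a hypersurface.
  Let $\Gamma\subset\C^n\times\PP^{s-1}$ be the Zariski closure of the graph of
  $[F_1:\dotsb:F_s]\colon\C^n\setminus V\to\PP^{s-1}$.
  It is irreducible of dimension~$n$.
  Its image in $\C^n$ is closed and dense, so some $q\in\Gamma$ lies above~$p$.
  After renumbering the~$F_j$, the point $q$ lies in the affine chart of~$\Gamma$ with coordinate ring
  \begin{equation}\label{eq:chart}
    \C[v_1,\dotsc,v_n,F_2/F_1,\dotsc,F_s/F_1]\subset\C(v_1,\dotsc,v_n).
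  \end{equation}
  In this chart, let $E$ be an irreducible component of $\{F_1=0\}$ through~$q$.
  It has dimension $n-1$, by Krull's principal ideal theorem.
  So among the generators listed in~\eqref{eq:chart} we can choose $z_1,\dotsc,z_{n-1}$
  whose restrictions to~$E$ are algebraically independent over~$\C$.
  Each $F_j=(F_j/F_1)F_1$ vanishes on~$E$, so $E$ maps into~$V$.
  Hence $v_1=t_0$ on a neighbourhood of $q$ in~$E$, and by irreducibility on all of~$E$.

  Next, we look for a nonzero integer polynomial $P$ in $n+1$ variables,
  of degree at most $D\eqdef2(n+1)(2\delta)^n$, such that
  \begin{equation}\label{eq:relation}
    P(F_1,v_1,z_1,\dotsc,z_{n-1})=0\quad\text{in }\C(v_1,\dotsc,v_n).
  \end{equation}
  There are $N\eqdef\binom{D+n+1}{n+1}\le(n+2)^D$ unknown coefficients.
  Multiplying any of $1,F_1,v_1,z_1,\dotsc,z_{n-1}$ by~$F_1$
  gives an integer polynomial of degree at most $2\delta$ and norm at most~$A^2$.
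  So multiplying any monomial in~\eqref{eq:relation} by~$F_1^D$
  gives one of degree at most $2\delta D$ and norm at most~$A^{2D}$.
  Thus \eqref{eq:relation} is a linear system with integer coefficients bounded by~$A^{2D}$,
  and the number of its equations is at most
  \begin{equation}
    \binom{2\delta D+n}{n}\le(2\delta)^n\binom{D+n}{n}=\frac{(2\delta)^n(n+1)}{D+n+1}\,N\le\frac N2.
  \end{equation}
  Siegel's lemma gives a solution $P\ne0$ with coefficients bounded by $K\eqdef(n+2)^DA^{2D}$.

  Divide $P$ by the largest possible power of its first variable.
  This preserves \eqref{eq:relation} and the bound~$K$,
  and now $P(0,Y,Z_1,\dotsc,Z_{n-1})$ is a nonzero polynomial.
  Let $S\in\Z[Y]$ be a nonzero coefficient of some monomial in the~$Z_i$.
  Restricting \eqref{eq:relation} to~$E$ gives $P(0,t_0,z_1,\dotsc,z_{n-1})=0$ on~$E$,
  so $S(t_0)=0$ by algebraic independence.
  If $|t_0|\ge1$, there is nothing to prove.
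  Otherwise, isolating the lowest nonzero term of~$S$ gives $1<K|t_0|/(1-|t_0|)$, that is,
  \begin{equation}
    |t_0|^{-1}<1+K\le\bigl((n+2)A\bigr)^{2D}.
  \end{equation}
  Finally $2D\le(4\delta)^{n+1}$, because $n+1\le2^n$.
\end{proof}

\subsection{A zero-free disc}

Let $\delta\ge2$ be an integer bounding the degrees and the $1$-norms
of the minimal polynomials over~$\Z$ of the $35$ coefficients of~$f$.
Put $c_0\eqdef(4\delta)^{200000}$.

\begin{proposition}\label{prop:zero-free}
  Let $\gamma\in H_\Z$ satisfy $\gamma\cdot\omega_f\ne0$, and let $m\in R_4$ be a monomial.
  Every zero $t_0$ of $\phi_{\gamma,m}$ in the disc $|t|<\rho$ satisfies
  \[ |t_0|>2^{-c_0^{\Delta_+(\gamma)^{3/2}}}. \]
\end{proposition}

\begin{proof}
  Since $\phi_{\gamma,m}(0)\ne0$, the zero $t_0$ is isolated and different from~$0$.
  Let $g\eqdef f+t_0m$.
  By~\ref{f:lef}, Lemma~\ref{lem:matrix} applies to $\gamma$ on~$X_g$
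  and gives an integer~$k$ and a matrix~$M_0$.
  Write $\mu_1(M),\dotsc,\mu_9(M)$ for the $2\times2$ minors of a $3\times3$ matrix~$M$.
  Let $V$ be the set of all
  \begin{equation}
    (t,a,M,Q)\in\C\times R_4\times R_k^{3\times3}\times R_{2k-4}^9
  \end{equation}
  such that
  \begin{enumerate}[(i)]
    \item\label{c:coeff} each coefficient of~$a$ is a root of the minimal polynomial
    of the corresponding coefficient of~$f$;
    \item\label{c:minors} $\mu_i(M)=(a+tm)\,Q_i$ for $1\le i\le9$.
  \end{enumerate}
  The minors of~$M_0$ vanish on~$X_g$, so they are divisible by the irreducible form~$g$.
  Hence $V$ contains a point $p$ whose first three entries are $t_0$, $f$ and~$M_0$.

  We claim that $t=t_0$ for every $(t,a,M,Q)\in V$ close enough to~$p$.
  Condition~\ref{c:coeff} has finitely many solutions, so $a=f$.
  By~\ref{c:minors}, $M$ has rank at most one on~$X_{f+tm}$.
  As $M_0$ vanishes nowhere on the compact surface~$X_g$,
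  the nearby matrix $M$ vanishes nowhere on~$X_{f+tm}$.
  So $u_M\colon X_{f+tm}\to\PP^2$ is defined.
  Identify $X_{f+tm}$ with $X_g$ by the trivialization of~\S\ref{sec:setup}.
  By compactness again, $u_M$ tends uniformly to $u_{M_0}$ as $(t,M)$ tends to $(t_0,M_0)$.
  Sufficiently close maps to~$\PP^2$ are homotopic, so
  \begin{equation}
    [M]=[M_0]\equiv-\gamma\pmod{\Z h}.
  \end{equation}
  But $[M]$ is the class of an algebraic line bundle on~$X_{f+tm}$,
  so $\phi_{\gamma,m}(t)=0$ by~\ref{f:lef}.
  Since $t_0$ is an isolated zero, $t=t_0$, as claimed.

  It remains to measure the system.
  In monomial bases, the number of unknowns is
  \begin{equation}\label{eq:count}
    n=36+9\binom{k+3}{3}+9\binom{2k-1}{3}\le26k^3\le90000\,\Delta_+(\gamma)^{3/2},
  \end{equation}
  because $k\ge3$ and both binomial coefficients are at most $(2k)^3/6$.
  Comparing coefficients in~\ref{c:minors} gives quadratic equations over~$\Z$
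  of norm at most $2\binom{k+3}{3}+36\le n$.
  The equations~\ref{c:coeff} have degree and norm at most~$\delta$.
  Lemma~\ref{lem:gap} therefore applies with $v_1=t$ and $A=n\delta$, and gives
  \[
    \log_2|t_0|^{-1}<(4\delta)^{n+1}\log_2\bigl((n+2)n\delta\bigr)
    \le(4\delta)^{2n+1}\le c_0^{\Delta_+(\gamma)^{3/2}}.\qedhere
  \]
\end{proof}

\section{The separation bound}\label{sec:bound}

The main result follows by comparing Propositions~\ref{prop:zero} and~\ref{prop:zero-free}.

\begin{theorem}\label{thm:main}
  Let $f$ be a quartic form with algebraic coefficients such that $X_f$ is smooth.
  One can compute from~$f$ an integer $c>1$ such that
  every $\gamma\in H^2(X_f,\Z)$ with $\gamma\cdot\omega_f\ne0$ satisfies
  \[ |\gamma\cdot\omega_f|>2^{-c^{\Delta_+(\gamma)^{3/2}}}. \]
\end{theorem}

\begin{proof}
  Compute $\kappa$ and $r_0$ as in~\S\ref{sec:effective},
  choose a positive integer $b$ with $2^{-b}<\kappa r_0$, and set $c\eqdef b+c_0$.
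  Given~$\gamma$, let $\nu\eqdef\Delta_+(\gamma)^{3/2}\ge1$ and $r\eqdef r_0\,2^{-c_0^\nu}$.
  Since $r_0\le\rho\le1$, Proposition~\ref{prop:zero-free} shows that
  none of the functions $\phi_{\gamma,m}$ vanishes in the disc $|t|<r$.
  By Proposition~\ref{prop:zero},
  \[ |\gamma\cdot\omega_f|\ge\kappa r>2^{-b-c_0^\nu}\ge2^{-c^\nu}.\qedhere \]
\end{proof}

To deduce~\eqref{eq:main}, use~\ref{f:tube} to write $\alpha_i=\gamma_i\cdot\omega_f$
for a basis $(\gamma_i)$ of $H_\Z/\Z h$.
As $\Delta$ is a quadratic form on this lattice, we have
$\Delta_+(\sum x_i\gamma_i)\le C\max_i|x_i|^2$ for every nonzero integer vector $(x_i)$,
where $C$ is the $1$-norm of that form.
So \eqref{eq:main} holds with the constant $c^{C^{3/2}}$.

\section{Concluding remarks}

\subsection{Comparison with the original statement}

\citet[Theorem~17]{LS23} state the bound with $\Delta(\gamma)^{9/2}$ in place of $\Delta_+(\gamma)^{3/2}$.
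For $\Delta(\gamma)\ge1$, their inequality follows from Theorem~\ref{thm:main}.
For $\Delta(\gamma)\le0$ it needs a convention such as~$\Delta_+$, and then it follows as well.
Indeed, the power is not real for $\Delta(\gamma)<0$,
and for $\Delta(\gamma)=0$ the bound would be $\frac12$ whatever the value of~$c$,
whereas multiplying $f$ by a large integer makes any given period as small as we like.

\subsection{Limits of the method}

The exponent $3/2$ comes from the count~\eqref{eq:count}:
the unknowns are the coefficients of boundedly many forms of degree $O(\Delta^{1/2})$ in four variables.
The bound remains doubly exponential, and we have not tried to make $c_0$ small.
The argument is local and never produces the equation of a Noether--Lefschetz hypersurface.
In particular, it says nothing about the polynomial height bound for these equations
proposed by \citet[Conjecture~16]{LS23}, which would remove one exponential from~\eqref{eq:main}.

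\begin{thebibliography}{99}

\bibitem[Basu et~al.(2006)]{BPR}
S.~Basu, R.~Pollack and M.-F.~Roy (2006).
\emph{Algorithms in real algebraic geometry}. 2nd ed. Springer.

\bibitem[Bombieri and Gubler(2006)]{BG}
E.~Bombieri and W.~Gubler (2006).
\emph{Heights in Diophantine geometry}. Cambridge University Press.

\bibitem[Brownawell and Yap(2009)]{BY}
W.~D.~Brownawell and C.~K.~Yap (2009).
Lower bounds for zero-dimensional projections.
In: \emph{Proceedings of ISSAC 2009}. ACM, 79--86.

\bibitem[Canny(1988)]{Can88}
J.~Canny (1988).
\emph{The complexity of robot motion planning}. MIT Press.

\bibitem[Canny(1990)]{Can90}
J.~Canny (1990).
Generalised characteristic polynomials.
\emph{J. Symbolic Comput.} 9, 241--250.

\bibitem[D'Andrea et~al.(2013)]{DKS}
C.~D'Andrea, T.~Krick and M.~Sombra (2013).
Heights of varieties in multiprojective spaces and arithmetic Nullstellens\"atze.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46, 549--627.

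\bibitem[Griffiths(1969)]{Gri}
P.~Griffiths (1969).
On the periods of certain rational integrals. I, II.
\emph{Ann. of Math.} 90, 460--541.

\bibitem[Griffiths and Harris(1978)]{GH}
P.~Griffiths and J.~Harris (1978).
\emph{Principles of algebraic geometry}. Wiley.

\bibitem[Jelonek(2005)]{Jel}
Z.~Jelonek (2005).
On the effective Nullstellensatz.
\emph{Invent. Math.} 162, 1--17.

\bibitem[Jeronimo et~al.(2013)]{JPT}
G.~Jeronimo, D.~Perrucci and E.~Tsigaridas (2013).
On the minimum of a polynomial function on a basic closed semialgebraic set and applications.
\emph{SIAM J. Optim.} 23, 241--255.

\bibitem[Kontsevich and Zagier(2001)]{KZ}
M.~Kontsevich and D.~Zagier (2001).
Periods.
In: \emph{Mathematics unlimited: 2001 and beyond}. Springer, 771--808.

\bibitem[Lairez and Sert\"oz(2019)]{LS19}
P.~Lairez and E.~C.~Sert\"oz (2019).
A numerical transcendental method in algebraic geometry: computation of Picard groups and related invariants.
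\emph{SIAM J. Appl. Algebra Geom.} 3, 559--584.

\bibitem[Lairez and Sert\"oz(2023)]{LS23}
P.~Lairez and E.~C.~Sert\"oz (2023).
Separation of periods of quartic surfaces.
\emph{Algebra Number Theory} 17, 1753--1778.
Statement numbers refer to arXiv:2011.12316.

\bibitem[Mumford(1970)]{Mum}
D.~Mumford (1970).
Varieties defined by quadratic equations.
In: \emph{Questions on algebraic varieties (C.I.M.E., Varenna, 1969)}. Cremonese, 29--100.

\bibitem[Voisin(2003)]{Voi}
C.~Voisin (2003).
\emph{Hodge theory and complex algebraic geometry II}. Cambridge University Press.

\end{thebibliography}

\end{document}
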